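\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper, total={6in, 8in}, left=1.25in, top=1.5in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\kappa}
\def\p{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[The second Robin eigenvalue in hyperbolic space]{The sharp range of parameters for the second Robin eigenvalue in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 49R05, 58C40, 58J50}
\keywords{Second Robin Eigenvalue, Shape Optimization, Hyperbolic Space}

\begin{abstract}
We ask for which Robin parameters $\a$ a geodesic ball in a nonpositively curved space form maximizes the second Robin eigenvalue among domains of the same volume. In hyperbolic space of curvature $-1$ and any dimension, we prove that balls of all volumes are maximizers if and only if $-2\le\a\le0$. For a ball of given radius, we find an explicit critical value $\a_*$ below which a shell does better. We prove that the ball is the unique maximizer on all of $[\a_*,0]$ for large hyperbolic balls in every dimension, and for all balls in large dimensions.
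\end{abstract}

\maketitle

\section{Introduction}

Let $M_\k$ be the complete simply connected space form of dimension $n\ge2$ and curvature $\k\le0$, and let $\Omega\subset M_\k$ be a bounded Lipschitz domain with outward unit normal $\nu$. For $\a\in\R$, the Robin problem
\begin{align*}
\begin{cases}
-\Delta u=\l u & \text{ in }\Omega,\\
\frac{\p u}{\p\nu}+\a u=0 & \text{ on }\p\Omega
\end{cases}
\end{align*}
has eigenvalues $\l_{1,\a}(\Omega)<\l_{2,\a}(\Omega)\le\cdots$. If $u_1>0$ is a first eigenfunction, then
\begin{align}\label{var}
\l_{2,\a}(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2+\a\int_{\p\Omega}u^2}{\int_\Omega u^2}:\ u\in W^{1,2}(\Omega)\setminus\{0\},\ \int_\Omega uu_1=0\right\}.
\end{align}
We compare $\Omega$ with a geodesic ball $\Omega^*\subset M_\k$ of the same volume, whose radius is always called $R$.

For $\a=0$, the inequality $\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*)$ is due to Szeg\H{o} and Weinberger \cite{Weinberger56}; see \cite{AB95,Chavel84} for $\k<0$. In Euclidean space it was expected to persist down to a critical negative parameter, at which a shell takes over \cite{AFK17}, \cite[Open Problem 4.41]{BFK17}. Freitas and Laugesen \cite{FL21} proved it for $\k=0$ and $-\frac{n+1}{n}R^{-1}\le\a\le0$, and a stable version was found in \cite{CSZ25}. Li, Wang and Wu \cite[Theorem 1.2]{LWW23} proved it for all $\k\le0$ and $-\sigma_1(\Omega^*)\le\a\le0$, where $\sigma_1(\Omega^*)\le R^{-1}$ is the first nonzero Steklov eigenvalue. They later obtained the same range in noncompact rank one symmetric spaces \cite{LWW22}. Langford and Laugesen \cite{LL23} treated simply connected surfaces, with $\a$ scaled by the boundary length. To our knowledge, $[-\sigma_1(\Omega^*),0]$ is the largest interval known in hyperbolic space. It shrinks to a point as $R\to\infty$.

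Our first result gives an interval which does not shrink. Put $sn_\k(t)=\sinh(\sqrt{-\k}\,t)/\sqrt{-\k}$, $sn_0(t)=t$, and $ct_\k=sn_\k'/sn_\k$.

\begin{theorem}\label{thm1}
Let $n\ge2$ and $\k\le0$. If
\begin{align*}
-\frac{n+1}{n}\,ct_\k(R)-\frac{n-1}{n}\sqrt{-\k}\le\a\le0,
\end{align*}
then $\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*)$, with equality only when $\Omega$ is a geodesic ball.
\end{theorem}

For $\k=0$ this is the theorem of Freitas and Laugesen. For $\k=-1$ the interval contains $[-1-\coth R,0]$.

We next describe the optimal interval. For $\a\le0$, let $F(r)$ be the radial part of a second eigenfunction of $\Omega^*$, normalized by $F'(0)=1$. By Proposition \ref{prop-threshold}, exactly one value $\a=\a_*(n,\k,R)<0$ satisfies
\begin{align}\label{threshold}
F(R)F''(R)-F'(R)^2=\frac{n^2}{n-1}.
\end{align}
Moreover $\a_*<-2ct_\k(R)$, and $\a_*=-2+O(e^{-2R})$ as $R\to\infty$ when $\k=-1$. The following is our main result.

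\begin{theorem}\label{thm2}
There is an absolute constant $N_0$ such that the following holds for all $n\ge2$, $\k\le0$ and $R>0$.
\begin{enumerate}
\item If $\a\notin[\a_*,0]$, then some geodesic shell with the volume of $\Omega^*$ has a strictly larger second Robin eigenvalue than $\Omega^*$.
\item Suppose that $\sqrt{-\k}\,R\ge N_0$ or $n\ge N_0$. If $\a\in[\a_*,0]$, then
\begin{align*}
\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*),
\end{align*}
with equality only when $\Omega$ is a geodesic ball.
\end{enumerate}
\end{theorem}

Thus the range of parameters is determined exactly, endpoint included, outside a bounded set of pairs $(n,\sqrt{-\k}\,R)$. No assumption is made on the topology or convexity of $\Omega$. Theorem \ref{thm1} and Theorem \ref{thm2}(1) also give a complete answer when the volume is allowed to vary.

\begin{corollary}\label{cor}
Let $n\ge2$ and $\k<0$. The inequality $\l_{2,\a}(\Omega)\le\l_{2,\a}(\Omega^*)$ holds for all bounded Lipschitz domains $\Omega\subset M_\k$ if and only if $-2\sqrt{-\k}\le\a\le0$.
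\end{corollary}

We expect Theorem \ref{thm2}(2) to hold for all $n$ and $R$, but we have not proved this. When $n$ and $\sqrt{-\k}\,R$ are both below $N_0$, in particular in $\R^2$ and $\R^3$, the parameters between $\a_*$ and the interval of Theorem \ref{thm1} remain open. The constant $N_0$ given by the proof is large. As evidence, a numerical solution of \eqref{threshold} for the disk of unit area gives $\a_*\approx-6.405$. This is the transition to annuli observed in \cite{AFK17}, as reported in \cite{FL21}.

We follow Weinberger's center of mass method, with the exponential extension of $F$ used in \cite{FL21,LWW23}. Those papers turn the boundary term into a volume integral and then transplant mass. That argument cannot succeed once the left side of \eqref{threshold} is positive, so we add two ingredients. First, we estimate part of the boundary term by the isoperimetric inequality for the union of $\Omega$ with a ball, and by the isoperimetric inequality on distance spheres. Second, we adapt the test functions to the holes of $\Omega$ near the center, by adding the gradient of a truncated Newtonian potential. This idea comes from the Hashin--Shtrikman bounds for composites and polarization tensors \cite{HS62,KM08,Silvestre10}, and it produces the constant $n^2/(n-1)$. Shells were first used against the ball by Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK15}, for the first eigenvalue. A different comparison with sets enclosing $\Omega$ appears in recent work on that eigenvalue \cite{BDF26}.

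Section \ref{prelim} contains the facts we need about $F$ and a center of mass lemma. Theorem \ref{thm1} is proved in Section \ref{explicit}, and Theorem \ref{thm2}(1) and Corollary \ref{cor} in Section \ref{shells}. Section \ref{corrector} constructs the corrected test functions, which are used in Section \ref{sharp} to prove Theorem \ref{thm2}(2).

\section{Preliminaries}\label{prelim}

We abbreviate
\begin{align*}
m=n-1,\qquad k=\sqrt{-\k},\qquad \b=-\a,\qquad s=sn_\k,\qquad h=ct_\k .
\end{align*}
Then $s'\ge1$, $h'=-s^{-2}$ and $h^2=k^2+s^{-2}$. Let $\omega_n$ be the volume of the unit ball in $\R^n$. A geodesic ball $B_t$ of radius $t$ has boundary area $I(t)=n\omega_ns(t)^m$. Since $I'=mhI$ and $h$ decreases,
\begin{align}\label{volball}
|B_t|\le\frac{I(t)}{mh(t)}.
\end{align}
We write $s_R$, $h_R$, etc.\ for the values of functions at $R$.

Let $\b\ge0$ and $\mu=-\l_{2,\a}(B_R)$. The second eigenfunctions of $B_R$ are the components of $F(r)\theta$, $\theta\in\mathbb S^{n-1}$, where
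\begin{align}\label{odeF}
F''+mhF'=(\mu+ms^{-2})F,\qquad F(0)=0,\quad F'(0)=1,\quad F'(R)=\b F(R),
\end{align}
and $F$ is positive and nondecreasing on $(0,R]$; see \cite[Section 2]{LWW23}. We put
\begin{align*}
W=F^2,\qquad v=\frac{F'}{F},\qquad g=\frac Fs,\qquad x=\frac s{s_R},\qquad \g=\frac\b{h_R}.
\end{align*}
Equation \eqref{odeF} becomes $v'+v^2+mhv=\mu+ms^{-2}$. Hence
\begin{align}\label{c0}
c_0:=v'(R)=\mu-\b^2-m\b h_R+ms_R^{-2},
\end{align}
and the left side of \eqref{threshold} is $\Lambda:=c_0W_R$.

\begin{proposition}\label{prop-ode}
Suppose that $\b\ge h_R+k$. Then $\mu>0$ and $c_0\le(\g-2)s_R^{-2}$. On $(0,R]$ we have
\begin{align}\label{zbounds}
\frac{(\g-1)h_R^2}{h}\le\frac{g'}g\le(\g-1)h_R,
\end{align}
and consequently
\begin{align}\label{gbounds}
F\ge s,\quad F'\ge1,\quad g^2\ge e^{(\g-1)h_R^2/h^2},\quad x^{2\g-2}\le\frac{g^2}{g_R^2}\le e^{-(\g-1)(1-x^2)}.
\end{align}
\end{proposition}

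\begin{proof}
Let $z=g'/g=v-h$ and $\zeta=(\g-1)h_R^2$. Then $\zeta>k^2$, and $z_1=\zeta/h$ agrees with $z$ at $R$. We compute
\begin{align*}
z'+z^2+(n+1)hz&=\mu-nk^2,\\
z_1'+z_1^2+(n+1)hz_1&=(n+2)\zeta+\zeta(\zeta-k^2)h^{-2}.
\end{align*}
So $d=z-z_1$ satisfies $d'+(z+z_1+(n+1)h)d=\phi$, where $\phi$ is decreasing. With the integrating factor $\varrho(t)=s^{n+1}\exp\int_0^t(z+z_1)$, we get $(\varrho d)(t)=\int_0^t\varrho\phi$. As $d(R)=0$, the function $\phi$ is first positive and then negative. Hence $\mu>nk^2$, $d\ge0$ and $d'(R)\le0$. The last inequality gives $c_0\le-s_R^{-2}+z_1'(R)=(\g-2)s_R^{-2}$.

Differentiating the equation for $z$ gives $(s^{n+1}g^2z')'=(n+1)s^{n-1}g^2z>0$. Thus $z$ increases, and \eqref{zbounds} follows. To obtain \eqref{gbounds}, note that $g(0)=1$ and $v\ge h$, and integrate \eqref{zbounds} using $(h^{-2})'\le2/h$, $h_R\le h$ and $(x^2)'=2hx^2\le2h_R^2/h$.
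\end{proof}

\begin{proposition}\label{prop-threshold}
There is a number $\b_*=-\a_*>2h_R$ such that $\Lambda-n^2/m$ has the sign of $\b-\b_*$ for all $\b\ge0$. Moreover:
\begin{enumerate}
\item $\Lambda<0$ if $\b<2h_R$;
\item $\b_*\le(4+\log n)h_R$ if $n\ge3$;
\item $\b_*=2+O(e^{-2R})$ as $R\to\infty$, if $k=1$ and $n$ is fixed.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentiating the equation for $v$ gives
\begin{align*}
(s^mWv')'=ms^{m-2}W(v-2h)=ms^m(gg'-hg^2).
\end{align*}
We integrate by parts and use $x$ as the variable:
\begin{align}\label{Lambda}
\Lambda=\frac m2\,g_R^2\left[1-(m+2)\int_0^1x^{m-1}\frac{g^2}{g_R^2}\,dx\right].
\end{align}
As $\b$ increases, so does $\mu$, and by Sturm comparison so does $v$ at each point. Thus $g_R$ and the bracket are strictly increasing in $\b$. By Proposition \ref{prop-ode}, the bracket is nonpositive at $\b=2h_R$, and $\Lambda\to\infty$ as $\b\to\infty$. This gives $\b_*$ and proves (1).

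Let $m\ge2$. By \eqref{gbounds} and $x^2\le e^{x^2-1}$, the integral in \eqref{Lambda} is at most $1/(m+2\g-4)$. For $\g=4+\log n$ we obtain $\Lambda\ge\frac m{m+4}e^{\g-1}>6n>n^2/m$. This proves (2).

Let $k=1$ and $\e=\cosh^{-2}R$. Choose $\b$ so that $\zeta=(\b-h_R)h_R$ equals $1+C\e$, with $C$ a constant. For large $R$ we have $\zeta\le2$ and $\b\ge h_R+1$. Then \eqref{zbounds} gives $g_R\ge\cosh R$ and
\begin{align*}
\frac{g^2}{g_R^2}\le\left(\frac{\cosh^2t}{\cosh^2R}\right)^\zeta\le(x^2+\e)^\zeta\le x^{2\zeta}+4\e .
\end{align*}
So the bracket is at least $(\frac{2C}{m+4}-12)\e$, and $\Lambda>n^2/m$ if $C=C(n)$ is large. Since $\b=2+O(e^{-2R})$, this proves (3).
\end{proof}

Except in Section \ref{shells}, we extend $F$ by $F(t)=F(R)e^{\b(t-R)}$ for $t>R$. Given $p\in M_\k$, let $r$ be the distance from $p$, let $\theta=r^{-1}\exp_p^{-1}$, and center all balls $B_t$ at $p$. For maps $U:\Omega\to T_pM_\k\cong\R^n$, differentiated componentwise, set
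\begin{align*}
Q(U)=\int_\Omega\left(|\nabla U|^2+\mu|U|^2\right)-\b\int_{\p\Omega}|U|^2 .
\end{align*}
The map $U_0=F(r)\theta$ has $|U_0|^2=W$ and
\begin{align*}
E:=|\nabla U_0|^2+\mu|U_0|^2=(F')^2+(\mu+ms^{-2})W .
\end{align*}
On $(0,R)$ we have $E=s^{-m}(s^mFF')'$. Therefore
\begin{align}\label{intE}
\int_{B_R}E=\b W_RI(R).
\end{align}

\begin{lemma}\label{lm-center}
Let $t_0>0$. For each $p$ let $\Phi_p:M_\k\to T_pM_\k$ be a continuous $W^{1,2}$ map supported in $B_{t_0}$, depending continuously on $p$ in the uniform norm. If $Q(U_0+\Phi_p)<0$ for every $p$, then $\l_{2,\a}(\Omega)<\l_{2,\a}(B_R)$.
\end{lemma}

\begin{proof}
The vector field $p\mapsto\int_\Omega(U_0+\Phi_p)u_1$ is continuous. On the boundary of a large ball containing $\Omega$, the map $\Phi_p$ vanishes on $\Omega$, so the field points inward by convexity. By Brouwer's theorem it has a zero $p$. All components of $U=U_0+\Phi_p$ are then orthogonal to $u_1$, and \eqref{var} gives $(\l_{2,\a}(\Omega)+\mu)\int_\Omega|U|^2\le Q(U)<0$.
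\end{proof}

In proving Theorem \ref{thm1} and Theorem \ref{thm2}(2), we may assume that $\Omega$ is not a ball. Since $\Omega$ is Lipschitz, we then have
\begin{align}\label{notball}
|B_R\setminus\Omega|=|\Omega\setminus B_R|>0\quad\text{for every }p .
\end{align}

\section{Shape optimization of $\l_{2,\a}$: an explicit range}\label{explicit}

Define $G=E-\b(W'+mhW)$. By \eqref{c0},
\begin{align}\label{G}
G=W\left[(v-\b)^2+c_0+m(h-h_R)(h+h_R-\b)\right],
\end{align}
and $v=\b$ on $[R,\infty)$. By \eqref{intE}, $\int_{B_R}G=0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
The hypothesis gives $\b<2h_R$, so $c_0<0$. For $t<R$, formula \eqref{G} shows that $G>c_0W\ge\Lambda$.

We claim that $G\le\Lambda$ for $t>R$. There $k<h<h_R$ and $G=W\phi(h)$, where
\begin{align*}
\phi(h)=c_0+m(h-h_R)(h+h_R-\b).
\end{align*}
If $\b\le h_R+k$, then $\phi(h)\le c_0$, and the claim follows from $W\ge W_R$. If $\b>h_R+k$, Proposition \ref{prop-ode} gives $c_0\le(\g-2)(h_R^2-k^2)\le(\b-2h_R)(h_R-k)$. Hence
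\begin{align*}
\phi(k)\le(h_R-k)\bigl(n\b-(n+1)h_R-mk\bigr)\le0 .
\end{align*}
Since $\phi$ is convex, $\phi(h)\le c_0(h-k)/(h_R-k)$. The function $W(h-k)$ increases, because its logarithmic derivative is $2\b-h-k>0$. This proves the claim.

Now use $W\ge W\langle\nabla r,\nu\rangle$ on $\p\Omega$, the divergence theorem and \eqref{notball}:
\begin{align*}
Q(U_0)\le\int_\Omega G=\int_{\Omega\setminus B_R}(G-\Lambda)-\int_{B_R\setminus\Omega}(G-\Lambda)<0 .
\end{align*}
Lemma \ref{lm-center} with $\Phi_p=0$ completes the proof.
\end{proof}

\section{Comparison with shells}\label{shells}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
\textbf{Case 1.} $\b>\b_*$.

Here $c_0>0$ and $\b>2h_R$, so $\mu>\b^2$ by \eqref{c0}. In this proof $F$ is continued past $R$ as a solution of the differential equation in \eqref{odeF}. Let $\Omega=\{\e<r<R_\e\}$ have the volume of $B_R$. As $\e\to0$, we have $R_\e-R\sim\e^n/(ns_R^m)$. The function
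\begin{align*}
F_\e(t)=F(t)\left(1-y_\e\int_\e^t\frac{dt'}{s^mW}\right),\qquad y_\e=\bigl(s^mW(v+\b)\bigr)(\e),
\end{align*}
solves the same equation, and $F_\e'(\e)=-\b F_\e(\e)$. Since $y_\e\sim\e^n$, the second factor decreases from $1$ to $1-\frac1n+o(1)$ on $[\e,R_\e]$. For small $\e$ it follows that $F_\e>0$ and
\begin{align*}
\omega:=\frac{F_\e'(R_\e)}{F_\e(R_\e)}-\b=\frac{\e^n}{ns_R^mW_R}\left(\Lambda-\frac{n^2}{n-1}+o(1)\right)>0 .
\end{align*}
For $\phi\in W^{1,2}(\e,R_\e)$, integration by parts gives
\begin{multline*}
\int_\e^{R_\e}\left((\phi')^2+(\mu+ms^{-2})\phi^2\right)s^m-\b(\phi^2s^m)(\e)-\b(\phi^2s^m)(R_\e)\\
=\int_\e^{R_\e}\bigl((\phi/F_\e)'\bigr)^2F_\e^2s^m+\omega(\phi^2s^m)(R_\e).
\end{multline*}
Expanding in spherical harmonics, we see that $Q$ is positive definite on the scalar functions with zero spherical means. If $u\ne0$ is radial and $u(R_\e)=0$, then
\begin{align*}
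\b\int_{\p\Omega}u^2=-\b\int_\Omega\dv(u^2\nabla r)\le\int_\Omega\left(|\nabla u|^2+\b^2u^2\right),
\end{align*}
so $Q(u)>0$ as well. These two subspaces are $Q$-orthogonal, and their sum has codimension one. Hence $\l_{2,\a}(\Omega)>-\mu$.

\textbf{Case 2.} $\a>0$.

Let $\Omega=\{t<r<t+d\}$ have the volume of $B_R$, so that $d\to0$ as $t\to\infty$. Let $\chi(r)$ increase linearly from $-1$ to $1$ across $\Omega$. Then
\begin{align*}
\a\int_{\p\Omega}u^2=\a\int_\Omega\dv(u^2\chi\nabla r)\ge\int_\Omega\left(\Bigl(\frac{2\a}d-\a mh(t)-\a^2\Bigr)u^2-|\nabla u|^2\right).
\end{align*}
Thus $\l_{1,\a}(\Omega)\to\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $h_R>k$, the interval of Theorem \ref{thm1} contains $[-2k,0]$. If $\a\notin[-2k,0]$, then $\a\notin[\a_*,0]$ for large $R$, by Proposition \ref{prop-threshold}(3) and scaling. So Theorem \ref{thm2}(1) applies.
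\end{proof}

\section{Correction of the test functions}\label{corrector}

Near $p$ we shall use the inequality $|U|^2\ge-|U|^2\langle\nabla r,\nu\rangle$ on $\p\Omega$. It leads to the integrand
\begin{align*}
q(U)&=|\nabla U|^2+\mu|U|^2+\b\dv(|U|^2\nabla r)\\
&=|\nabla U+\b\,dr\otimes U|^2+(\mu-\b^2+m\b h)|U|^2 .
\end{align*}
At $p$ we only have $q(U_0)=n$. The next proposition improves this value, on average over the holes of $\Omega$, to any $\Lambda\le n^2/m$.

\begin{proposition}\label{prop-corr}
Suppose that $h_R+k\le\b\le\b_*$, $\g\le n+1$ and $t_0:=4/(m\b)\le t_1<R$. There are maps $\Phi_p$ as in Lemma \ref{lm-center} such that, for every $p$, the map $U=U_0+\Phi_p$ satisfies
\begin{align}\label{corr}
\int_{\Omega\cap B_{t_1}}q(U)\le\int_{B_{t_1}}q(U_0)-\int_{B_{t_1}\setminus\Omega}\left(\Lambda+\frac{\b s}{100}\right).
\end{align}
\end{proposition}

\begin{proof}
By Proposition \ref{prop-ode}, $q(U_0)\ge n+(n+1)\b s$. If $\Lambda\le n$, we take $\Phi_p=0$. Otherwise $0<c_0\le(\g-2)s_R^{-2}\le ms_R^{-2}$. Thus $\g>2$, and \eqref{c0} gives $\b^2+m\b k\le\mu\le\b^2+m\b h_R$. The statement is scale invariant, so we may assume that
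\begin{align*}
\b=2,\qquad k\le1,\qquad 4+2mk\le\mu\le2n+2 .
\end{align*}

\textbf{Step 1.} Construction of $\Phi_p$.

Use coordinates $y\in T_pM_\k$ in which the metric is $\rho^2|dy|^2$, with $\rho=(1-k^2|y|^2/4)^{-1}$. Then $s=\rho|y|$, $\theta=y/|y|$ and $dr=\rho\,\theta\cdot dy$. In the rest of this proof, the symbols $D$, $\dv$, $*$, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean, the last two referring to $L^2(dy)$. Let
\begin{align*}
\delta=\frac5{9m},\qquad K=B_{t_1}\setminus\Omega,\qquad K_0=K\cap\{|y|<\delta\},\qquad f=\rho^{n/2}1_{K_0}.
\end{align*}
Write the Lebesgue measure of $K_0$ as $\omega_n(\e\delta)^n$, with $0\le\e\le1$. Its Riemannian volume is $|K_0|=\|f\|^2$. Put
\begin{align*}
\mathcal N(y)=\frac1{n\omega_n}\int_{|y|}^\infty\left(t^{1-n}-t\delta^{-n}\right)_+dt,\qquad\psi=-D\mathcal N*f,\qquad\ell=\frac nm(1-\e),
\end{align*}
and define $\Phi_p=\ell\rho^{1-n/2}\psi$. This map is continuous, and it is supported in $\{|y|\le2\delta\}$. On that set $\rho\le(1-\delta^2)^{-1}$ and $r\le s<2/m=t_0$. Since $f$ is bounded and depends continuously on $p$ in $L^1$, the map $\Phi_p$ depends continuously on $p$ in the uniform norm.

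We have $\dv\psi=f-\bar f$, where $\bar f(y)$ is the mean of $f$ over the Euclidean ball of radius $\delta$ about $y$. As $\psi$ is a compactly supported gradient, it lies in $W^{1,2}$ and $\|D\psi\|=\|f-\bar f\|$. From $0\le\bar f\le\|f\|_{L^1}/(\omega_n\delta^n)$ and the Cauchy--Schwarz inequality,
\begin{align}\label{fbar}
\langle f,\bar f\rangle\le\e^n|K_0|,\qquad\|\bar f\|^2\le\e^n|K_0|,\qquad\bar f\le\e^n\rho^{n/2}\ \text{ on }\{|y|\ge\delta\}.
\end{align}
The vector $-D\mathcal N(y)$ is a nonnegative multiple of $y$, and $\rho\theta$ is the gradient of a convex function of $y$. Therefore
\begin{align}\label{signs}
\theta\cdot\psi\ge0\ \text{ on }\{|y|\ge\delta\},\qquad\int f\rho\,\theta\cdot\psi\,dy\ge0,
\end{align}
where the second inequality follows by symmetrizing the double integral.

Since $\mathcal N\ge0$ is radially decreasing,
\begin{align*}
\|\psi\|^2=\langle\mathcal N*f,f-\bar f\rangle\le\langle\mathcal N*f,f\rangle\le|K_0|\int_{|y|<\e\delta}\mathcal N\,dy .
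\end{align*}
The last integral equals $\delta^2\int_0^1\frac{1-u^n}n\,u\min(1,\e/u)^n\,du$. This is largest for $n=2$, when it is $\frac12\delta^2\e(\e\log\frac1\e+\frac14\e^3)\le\frac15\delta^2\e$. Indeed, the expression in parentheses is at most $\frac1e+\frac1{32}<\frac25$ on $(0,\frac12]$ and decreases on $[\frac12,1]$. The covariance of the conformal Laplacian now gives
\begin{align}\label{energy}
\mathcal E:=\int_{M_\k}\left(|\nabla\Phi_p|^2+\mu|\Phi_p|^2\right)
&=\ell^2\int\left(|D\psi|^2+\Bigl(\mu+\frac{n(n-2)k^2}4\Bigr)\rho^2|\psi|^2\right)dy\\
&\le\ell^2\|f-\bar f\|^2+\ell^2\e\,\frac{(n+2)(n+4)\delta^2}{20(1-\delta^2)^2}\,|K_0| .\notag
\end{align}
Because $\Delta U_0=\mu U_0$ in $B_R$, we have $\int_{B_{t_1}}q(U)=\int_{B_{t_1}}q(U_0)+\mathcal E$. It therefore suffices to prove that
\begin{align}\label{goal}
\int_Kq(U)-\mathcal E\ge\int_K\left(\frac{n^2}m+\frac s{50}\right).
\end{align}

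\textbf{Step 2.} A pointwise estimate.

Let $\mu_1=\mu-4+2mh\ge2m(k+h)$. Bounding the norm of a matrix by its trace, we get $\rho^nq(U)\ge X^2/n+\mu_1Y^2$, where
\begin{align*}
X&=\rho^{n/2-1}(\dv U+2\rho\,\theta\cdot U)\\
&=\rho^{n/2}\Bigl(F'+\frac{mF}s+2F\Bigr)+\ell\dv\psi+\ell\Bigl(2-\frac{(n-2)k^2|y|}4\Bigr)\rho\,\theta\cdot\psi,\\
Y&=\rho^{n/2}\,\theta\cdot U=\rho^{n/2}F+\ell\rho\,\theta\cdot\psi .
\end{align*}
For $1\le L\le n/m$, put $J=2m+L(n-2)k^2|y|/4$. Since $k|y|<2$,
\begin{align*}
J^2\le4m^2(1+k|y|/8)^2\le4m^2(1+k|y|)\le2ms\mu_1 .
\end{align*}
We add the inequalities $X^2/n\ge2L\rho^{n/2}X-nL^2\rho^n$ and $\mu_1Y^2\ge2J\rho^{n/2}Y-J^2\rho^n/\mu_1$. Using $F\ge s$ and $F'\ge1$, we obtain
\begin{align}\label{pointwise}
q(U)\ge2nL-nL^2+(4L+2m)s+2\ell\rho^{-n/2}\bigl(L(f-\bar f)+2(L+m)\rho\,\theta\cdot\psi\bigr).
\end{align}

\textbf{Step 3.} Proof of \eqref{goal}.

On $K\setminus K_0$ take $L=1$. By \eqref{fbar} and \eqref{signs}, $q(U)\ge n+(2n+2)s-2\ell\e^n$. Here $s\ge\delta$ and $2(1-\e)\e^n\le1/n$, so
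\begin{align*}
\frac{99}{100}(2n+2)s\ge\frac{11}{10}\cdot\frac nm\Bigl(1+\frac1n\Bigr)\ge\frac nm+2\ell\e^n .
\end{align*}
Hence $q(U)\ge n^2/m+s/50$ on $K\setminus K_0$.

On $K_0$ take $L=1+\ell/n$. Then $L-\ell=\e$ and $2nL-nL^2+2\ell L-\ell^2=\frac{n^2}m-\frac nm\e^2$. Integrating \eqref{pointwise} and using \eqref{fbar}--\eqref{energy}, we find
\begin{align*}
\int_{K_0}q(U)-\mathcal E\ge\Bigl(\frac{n^2}m-\frac nm\,\e\,\Theta\Bigr)|K_0|+(4L+2m)\int_{K_0}s,
\end{align*}
where
\begin{align*}
\Theta=\e+(1-\e)(2\e+\ell)\e^{n-1}+C_n(1-\e)^2,\qquad C_n=\frac nm\cdot\frac{(n+2)(n+4)\delta^2}{20(1-\delta^2)^2}.
\end{align*}
The Lebesgue mean of $|y|$ over $K_0$ is at least $\frac n{n+1}\e\delta$. Since $s\ge|y|$ and $\rho$ increases with $|y|$, Chebyshev's integral inequality gives $\int_{K_0}s\ge\frac n{n+1}\e\delta|K_0|$. Thus
\begin{align*}
\frac{99}{100}(4L+2m)\int_{K_0}s\ge\frac nm\,\e\cdot\frac{11}{10}\Bigl(1+\frac{2u}{n^2-1}\Bigr)|K_0|,\qquad u=1-\e .
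\end{align*}
The remaining hundredth is at least $\int_{K_0}s/50$. So we only need $\Theta\le\frac{11}{10}(1+\frac{2u}{n^2-1})$. Note that $2\e+\ell\le2$.

If $n=2$, then $C_2<1.55$ and $\Theta\le1+u-0.45u^2$. This is less than $\frac{11}{10}+\frac{11}{15}u$, as the difference has negative discriminant. If $n\ge3$, then $C_n\le C_3<\frac14$ and $\Theta\le1+u-\frac{15}4u^2+2u^3$. This is at most $1+u-\frac{11}4u^2\le\frac{12}{11}$ for $u\le\frac12$, and at most $1$ for $u\ge\frac12$. The proposition follows.
\end{proof}

\section{Shape optimization of $\l_{2,\a}$: the sharp range}\label{sharp}

By Theorem \ref{thm1}, we may assume in this section that
\begin{align*}
h_R+k\le\b\le\b_* .
\end{align*}
In particular $\g\ge1$ and $\Lambda\le n^2/m$. Fix $p$ and set
\begin{gather*}
a(t)=\mathcal H^m(\Omega\cap\p B_t),\qquad b(t)=I(t)-a(t),\qquad P(t)=\mathcal H^m(\p\Omega\setminus B_t),\\
H(t)=|B_t\setminus\Omega|=\int_0^tb,\qquad A(t)=|\Omega\setminus B_t|=\int_t^\infty a .
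\end{gather*}
We use the isoperimetric inequality in $M_\k$ and in round spheres: the boundary of a bounded open set has Hausdorff measure at least that of the boundary of a geodesic ball of the same volume \cite[\S10]{BZ88}.

\begin{lemma}\label{lm-per}
The following hold for almost every $t$.
\begin{enumerate}
\item If $t<R$, then $P\ge I(R)-b+mh_RH-\dfrac{mH^2}{2s_R^2I(R)}$.
\item If $t>R$, then $P\ge a+\Bigl(mh-\dfrac1{s_R^2h_R}\Bigr)A$.
\item Let $0<\sigma<s(t)$ and let $\tau:[t,\infty)\to[0,1]$ be smooth. Then $P(t)\ge\tau(t)a(t)+\int_t^\infty\min(j_1,j_2)\,a$, where
\begin{align*}
j_1&=\tau'+m\tau h+m\sqrt{(1-\tau^2)(\sigma^{-2}-s^{-2})},\\
j_2&=m\tau(t)h+(1-\tau(t))\,\omega_m\sigma^m/|\Omega| .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal I(|B_t|)=I(t)$ be the isoperimetric profile. Then $\mathcal I'=mh$ and $\mathcal I''=-m/(s^2I)$, so $\mathcal I''\ge-m/(s_R^2I(R))$ for volumes at least $|B_R|$. The boundary of $\Omega\cup B_t$ has measure at most $P+b$. Hence
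\begin{align*}
P+b\ge\mathcal I(|B_R|+H)=\mathcal I(|B_t|+A).
\end{align*}
Taylor's formula at $|B_R|$ gives (1). Taylor's formula at $|B_t|$ gives (2), since $A\le I(R)/(mh_R)$ by \eqref{volball}.

For (3), the divergence theorem gives
\begin{align}\label{divtau}
\int_{\p\Omega\setminus B_t}\tau(r)\langle\nabla r,\nu\rangle=\tau(t)a(t)+\int_t^\infty(\tau'+m\tau h)a .
\end{align}
In particular $P(t)\ge a(t)+\int_t^\infty mha$. If $P(t)>\omega_m\sigma^m$, a convex combination of these two lower bounds for $P(t)$ gives the estimate with $j_2$.

Otherwise $a(t')\le P(t')\le\omega_m\sigma^m$ for almost every $t'>t$. The sphere $\p B_{t'}$ is round, of radius $s=s(t')>\sigma$. A cap of area $a=a(t')>0$ in it has aperture $\vartheta<\pi/2$, and
\begin{align*}
\omega_m(s\sin\vartheta)^m\le a\le\omega_m(s\sin\vartheta)^m/\cos\vartheta .
\end{align*}
Thus $s\sin\vartheta\le\sigma$, and
\begin{align*}
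\mathcal H^{m-1}(\p\Omega\cap\p B_{t'})\ge m\omega_m(s\sin\vartheta)^{m-1}\ge\frac{ma\cot\vartheta}s\ge ma\sqrt{\sigma^{-2}-s^{-2}} .
\end{align*}
On $\p\Omega$ we have $1\ge\tau\langle\nabla r,\nu\rangle+\sqrt{1-\tau^2}\,|\nabla^{\p\Omega}r|$. Integrating over $\p\Omega\setminus B_t$, and using \eqref{divtau} and the coarea formula, we get the estimate with $j_1$.
\end{proof}

We now split the boundary weight $W$ into two parts. Let $4/(m\b)\le t_1<R$. Let $\overline W$ be locally Lipschitz, with $\overline W=W$ on $[0,t_1]$ and $0\le\overline W'\le W'$. Put
\begin{align*}
\mathcal D=\begin{cases}2W&\text{on }[0,t_1],\\ D_0(1-x^2)^2&\text{on }[t_1,R],\\0&\text{on }[R,\infty),\end{cases}\qquad D_0=\frac{2W(t_1)}{(1-x(t_1)^2)^2},
\end{align*}
and
\begin{align*}
w_1=\overline W-\mathcal D/2,\qquad w_2=W-\overline W-\mathcal D/2 .
\end{align*}
Then $w_1$ is nondecreasing and $w_1+|w_2|\le W$, with $w_1+w_2=W$ at $R$. On $[0,t_1]$ we have $w_1=0$ and $w_2=-W$. Suppose that $\tau$ and $j$ are functions such that, for every $p$,
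\begin{align}\label{outer}
P(t)\ge\tau(t)a(t)+\int_t^\infty ja\qquad\text{for a.e. }t>R\text{ with }\overline W'(t)>0 .
\end{align}
Writing $\Lambda_+=\max(\Lambda,0)$, define
\begin{align*}
\mathcal R&=\frac{\b x^m}{s_R^2h}\bigl(w_1(R)-w_1\bigr),\\
\Gamma_-&=mg^2\left(1-\frac{\b(1-\overline W/W)}{h+h_R}\right)-\Lambda_+\bigl(1+(\g-1)x^2\bigr)-4\b D_0hx^2,\\
\Gamma_+&=G+\b(1-\tau)\overline W'-m\b(h_R-h)\overline W_R+\b(mh-j)(\overline W-\overline W_R).
\end{align*}

\begin{proposition}\label{prop-criterion}
Suppose that $\g\le n+1$, that \eqref{outer} holds, and that almost everywhere
\begin{enumerate}
\item[(a)] $\mathcal R<\b s/100$ on $(0,t_1)$;
\item[(b)] $\mathcal R<(1-x^2)\Gamma_-$ on $(t_1,R)$;
\item[(c)] $\Gamma_+\le\Lambda$ on $(R,\infty)$.
\end{enumerate}
If $\Omega$ is not a ball, then $\l_{2,\a}(\Omega)<\l_{2,\a}(B_R)$.
\end{proposition}

\begin{proof}
Let $U=U_0+\Phi_p$ be given by Proposition \ref{prop-corr}. Let $Z=-|U|^2\nabla r$ in $B_{t_1}$ and $Z=w_2\nabla r$ outside. This field is continuous across $\p B_{t_1}$, and $|U|^2\ge w_1+\langle Z,\nu\rangle$ on $\p\Omega$. With $G_2=E-\b(w_2'+mhw_2)$, the divergence theorem gives
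\begin{align*}
Q(U)\le\int_{\Omega\cap B_{t_1}}q(U)+\int_{\Omega\setminus B_{t_1}}G_2-\b\int_0^\infty w_1'P .
\end{align*}
On $B_{t_1}$ we have $G_2=q(U_0)$, and \eqref{intE} gives $\int_{B_R}G_2=\b w_1(R)I(R)$. So by \eqref{corr},
\begin{align*}
Q(U)\le{}&-\int_0^{t_1}\Bigl(\Lambda+\frac{\b s}{100}\Bigr)b-\int_{t_1}^RG_2b-\b\int_0^Rw_1'\bigl(P-I(R)\bigr)\\
&+\int_R^\infty\left(G_2a-\b w_1'P\right).
\end{align*}
We use Lemma \ref{lm-per}(1), integrate by parts, and bound $H\le I/(mh)$ in the quadratic term:
\begin{align*}
-\b\int_0^Rw_1'\bigl(P-I(R)\bigr)\le\int_0^R\left(\b w_1'+m\b h_Rw_1+\mathcal R\right)b-m\b h_Rw_1(R)H(R).
\end{align*}
By \eqref{outer}, $\int_R^\infty w_1'P\ge\int_R^\infty(\tau\overline W'+j(\overline W-\overline W_R))a$. Since $H(R)=A(R)$, we arrive at
\begin{align}\label{master}
Q(U)\le-\int_0^{t_1}\Bigl(\frac{\b s}{100}-\mathcal R\Bigr)b-\int_{t_1}^R(\Gamma-\Lambda-\mathcal R)b+\int_R^\infty(\Gamma_+-\Lambda)a,
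\end{align}
where
\begin{align*}
\Gamma=G_2-\b w_1'-m\b h_Rw_1=G+m\b(h-h_R)\overline W+\b\mathcal D'+\tfrac12m\b(h+h_R)\mathcal D .
\end{align*}

It remains to bound $\Gamma$ on $(t_1,R)$. There $W(h^2-h_R^2)=g^2(1-x^2)$ and $\mathcal D'=-4D_0hx^2(1-x^2)$. If $\Lambda>0$, then $\g>2$, and \eqref{gbounds} gives
\begin{align*}
\Lambda-c_0W\le\Lambda(1-x^{2\g})\le\Lambda(1-x^2)\bigl(1+(\g-1)x^2\bigr).
\end{align*}
If $\Lambda\le0$, then $\Lambda-c_0W\le0$. With \eqref{G}, these facts yield $\Gamma-\Lambda\ge(1-x^2)\Gamma_-$. Hence $Q(U)<0$ by \eqref{master} and \eqref{notball}, and Lemma \ref{lm-center} applies.
\end{proof}

For $t>R$ put $\xi=1-x^{-2}\in(0,1)$, so that $h_R^2-h^2=\xi/s_R^2$. With $d=h_R(t-R)$, the convexity of $s$ gives $x\ge1+d$, and so $\xi\ge d/(1+d)$. Since $1-W_R/W\le\min(1,2\g d)$, we have
\begin{align}\label{Wout}
W-W_R\le3\g\xi W\qquad\text{on }(R,\infty).
\end{align}
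We now verify the criterion in the two situations of Theorem \ref{thm2}(2).

\begin{proposition}\label{prop-radius}
For each $n\ge2$ there is $R_0(n)$ such that the hypotheses of Proposition \ref{prop-criterion} can be satisfied whenever $kR\ge R_0(n)$.
\end{proposition}

\begin{proof}
By scaling, assume that $k=1$. Below, $C$ denotes constants depending only on $n$, and $R$ is large in terms of $n$. By Propositions \ref{prop-ode} and \ref{prop-threshold},
\begin{align*}
2\le\b\le2+Ce^{-2R}\le3,\qquad c_0\le Ce^{-4R},\qquad\cosh t\le g\le Ce^t\ \text{ on }[0,R].
\end{align*}
In particular $\g\le3\le n+1$. Choose $t_1=3$, $t_2=2R/3$ and $T=11R/10$. Let $\overline W'=0$ on $(t_2,T)$ and $\overline W'=W'$ elsewhere. Then $D_0\le C$, and $w_1(R)=\overline W_R=W(t_2)$ lies between $C^{-1}e^{8R/3}$ and $Ce^{8R/3}$.

For $t<t_2$ we have $x^m\le x\le Ce^{t-R}$, so $\mathcal R\le Ce^{t-R/3}/h$. Since $1/h\le s$, this gives (a).

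On $(t_1,t_2)$ we have $\overline W=W$, $g^2\ge100$ and $\Lambda\le4m$. Hence $\Gamma_-\ge mg^2-12m-Ce^{-2R/3}\ge g^2/2$, while $1-x^2\ge1/2$ and $\mathcal R\le Ce^{-R/3}g^2$. On $(t_2,R)$ we have $w_1(R)-w_1=\mathcal D/2$, so $\mathcal R\le C(1-x^2)$. There also
\begin{align*}
\Gamma_-\ge\frac{m\b W(t_2)}{s^2(h+h_R)}-Ce^{-2R}g^2-C\ge C^{-1}e^{2R/3}-C .
\end{align*}
This proves (b).

For $t>R$, formulas \eqref{G} and \eqref{Wout} give, with $C_1=C_1(n)$,
\begin{align*}
G-\Lambda\le C_1e^{-4R}\xi W,\qquad m\b(h_R-h)\overline W_R\ge C^{-1}\xi e^{2R/3}.
\end{align*}
Put $C_2=C_1+18$, and choose
\begin{align*}
\tau=1-e^{-4R},\qquad j=mh+C_2e^{-4R}.
\end{align*}
To check \eqref{outer} for $t>T$, define $\sigma$ by $\omega_m\sigma^m=(C_2+mh_R)|\Omega|$. Then $\sigma\le Ce^R\le s(T)/2$. In Lemma \ref{lm-per}(3) we have $j_2\ge j$ and $j_1\ge mh-Ce^{-4R}+C^{-1}e^{-3R}\ge j$. So \eqref{outer} holds.

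Finally, $e^{-4R}W(T)\le Ce^{2R/5}$. On $(R,T)$ this gives $\Gamma_+-\Lambda\le\xi(Ce^{2R/5}-C^{-1}e^{2R/3})<0$. On $(T,\infty)$ we have $\xi\ge1/2$, and
\begin{align*}
\Gamma_+-\Lambda&\le(C_1+2\b^2)e^{-4R}W-\b C_2e^{-4R}\bigl(W-W(T)\bigr)-C^{-1}e^{2R/3}\\
&\le Ce^{2R/5}-C^{-1}e^{2R/3}<0 .
\end{align*}
This proves (c).
\end{proof}

\begin{proposition}\label{prop-dim}
There is $n_0$ such that the hypotheses of Proposition \ref{prop-criterion} can be satisfied for all $n\ge n_0$, $k\ge0$ and $R>0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-threshold}, $1\le\g\le4+\log n$. Every largeness requirement below depends only on this bound. Take $\overline W=W$, and define $t_1$ by $h(t_1)=2h_R$. Then
\begin{align*}
t_1\ge\frac1{2h_R}\ge\frac4{m\b},\qquad t_1^2\le s(t_1)^2\le\frac1{3h_R^2},\qquad x(t_1)\le\frac12,\qquad D_0\le4W(t_1).
\end{align*}

By \eqref{zbounds}, $g(t_1)\le e^{\b t_1}\le e^\g$. So on $(0,t_1)$, using \eqref{gbounds},
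\begin{align*}
\frac{\mathcal R}{\b s}\le g_R^2\,x(t_1)^m\le g(t_1)^2x(t_1)^{m+2-2\g}\le e^{2\g}2^{2\g-m-2}.
\end{align*}
This gives (a) for large $n$.

On $(t_1,R)$ we have $w_1(R)-w_1\le3\g W_R(1-x^2)$ and $g_R^2x^m\le g^2$, both by \eqref{gbounds}. Hence $\mathcal R\le3\g^2g^2(1-x^2)$. Also $4\b D_0h\le32\b h_RW(t_1)\le11\g g^2$. If $\Lambda>0$, then $\g>2$, and $u=(\g-1)h_R^2/h^2$ is at least $\max(\frac14,(\g-1)x^2)$. In that case $g^2\ge e^u\ge1.02\,(1+(\g-1)x^2)$. Therefore, whatever the sign of $\Lambda$,
\begin{align*}
\Gamma_--\frac{\mathcal R}{1-x^2}\ge g^2\left(m-\frac{n^2}{1.02\,m}-11\g-3\g^2\right),
\end{align*}
which gives (b) for large $n$.

Define $R<T_0<T$ by $\xi(T_0)=\frac12m^{-1/2}$ and $\xi(T)=m^{-1/2}$. Write $\sigma=s(T_0)$ and $h_0=h(T_0)$, and choose
\begin{align*}
\tau=1\ \text{ on }(R,T),\qquad\tau=\frac h{h_0}\ \text{ on }[T,\infty),\qquad j=mh(T)-\frac1{s_R^2h_R}.
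\end{align*}
On $(R,T)$, inequality \eqref{outer} follows from Lemma \ref{lm-per}(2). For $t>T$ we use Lemma \ref{lm-per}(3). Since $s^2h$ increases, $j_1=mh_0-1/(s^2h_0)\ge j$. Next, $\omega_n\le2\omega_m$ and \eqref{volball} give
\begin{align*}
\frac{\omega_m\sigma^m}{|\Omega|}\ge\frac{mh_R}{2n}\,e^{\sqrt m/4},\qquad1-\tau(t)\ge\frac{h_0^2-h(T)^2}{2h_0^2}=\frac1{4\sqrt m\,s_R^2h_0^2}.
\end{align*}
As $\tau(t)h\ge k^2/h_0$, we conclude for large $n$ that
\begin{align*}
j_2\ge\frac{mk^2}{h_0}+\frac{e^{\sqrt m/4}}{8n\sqrt m}\cdot\frac m{\sigma^2h_0}\ge mh_0\ge j .
\end{align*}
So \eqref{outer} holds.

By \eqref{G}, for $t>R$ we have
\begin{align*}
\Gamma_+-\Lambda=W\left(2\b^2(1-\tau)-\frac{m\xi}{s_R^2}\right)+(W-W_R)\bigl(c_0+\b(mh_R-j)\bigr).
\end{align*}
Here $1-\tau\le\xi/(s_R^2h_R^2)$, $c_0\le\g/s_R^2$ and $mh_R-j\le(\sqrt m+1)/(s_R^2h_R)$. By \eqref{Wout},
\begin{align*}
\Gamma_+-\Lambda\le\frac{\xi W}{s_R^2}\left(2\g^2-m+3\g^2(\sqrt m+2)\right),
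\end{align*}
which gives (c) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
Let $N_0$ be the largest of $n_0$ and the numbers $R_0(n)$ with $2\le n<n_0$. If $0\le\b\le h_R+k$, apply Theorem \ref{thm1}. If $h_R+k\le\b\le\b_*$, apply Proposition \ref{prop-criterion}, together with Proposition \ref{prop-dim} when $n\ge n_0$ and Proposition \ref{prop-radius} when $n<n_0$.
\end{proof}

\end{document}
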